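\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{The growth of the Erd\H{o}s-Gy\'{a}rf\'{a}s function for Gallai-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gallai-coloring is an edge-coloring of a complete graph with no rainbow triangle. Let $g(n,p,q)$ be the least number of colors in a Gallai-coloring of $K_n$ that has at least $q$ colors on every $K_p$. Li, Broersma and Wang asked how this function passes from logarithmic to linear growth as $q$ increases. In the logarithmic range $3\le q\le\lceil\log_2p\rceil$, we determine it up to an absolute constant factor, and we find the asymptotic value of the leading coefficient when $q=o(\log p)$. For example, if $k$ is large compared with $p$, then the largest Gallai-$k$-coloring with no $2$-colored $K_p$ has $p^{(1/8+o(1))k\log_2p/\log_2\log_2p}$ vertices; the earlier bounds were about $p^{k/2}$ and $2^{kp}$. In the polynomial range, we locate the threshold for each exponent $1/(j-\frac1{2\mu})$, where $j,\mu\ge2$ are integers, up to an additive term independent of $p$. We also show that the exponent jumps at every ratio $q/p=2^{-j}$. In particular, $g$ drops from $\Theta(n)$ to $O(n^{2/3})$ as $q$ decreases from $p/2+1$ to $p/2-2$.
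\end{abstract}

\section{Introduction}

The {\it Erd\H{o}s-Gy\'{a}rf\'{a}s function} $f(n,p,q)$ is the least number of colors with which the edges of $K_n$ can be colored so that each $K_p$ gets at least $q$ colors. Much of its study concerns thresholds in $q$. Erd\H{o}s and Gy\'{a}rf\'{a}s \cite{ErGy} found where $f$ becomes linear and where it becomes quadratic in $n$, and Conlon, Fox, Lee and Sudakov \cite{CFLS} showed that polynomial growth starts at $q=p$.

A {\it Gallai-$k$-coloring} is an edge-coloring of a complete graph with at most $k$ colors in which no triangle has three colors. Li, Broersma and Wang \cite{LBW} introduced the function $g(n,p,q)$, for $2\le q\le p-1$, by admitting only Gallai-colorings in the definition of $f$. Call a clique {\it $q$-colored} if it has at most $q$ colors, and let $g^k_q(p)$ be the least $n$ for which all Gallai-$k$-colorings of $K_n$ have a $q$-colored $K_p$. Then $g(n,p,q+1)\le k$ if and only if $n<g^k_q(p)$. The numbers $g^k_q(p)$ are also called weakened Gallai-Ramsey numbers; see \cite{AABD,BuDe} for recent exact values with three colors. All logarithms below are to base $2$.

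Fox, Grinshpun and Pach \cite{FGP} determined the order of $g^k_q(p)$ for fixed $k>q\ge2$ and $p\to\infty$, by proving a sharp form of the Erd\H{o}s-Hajnal conjecture for rainbow triangles. Their extremal colorings are lexicographic products of Ramsey colorings. The function $g(n,p,q)$ belongs to the opposite regime, where $p$ is fixed and $k\to\infty$. There the following bounds are known.

\begin{theorem}[\cite{LBW}]\label{th:old}
For $2\le q\le\log(p-1)$ and $k\ge q$, we have
$$\lfloor(p-1)^{1/q}\rfloor^k<g^k_q(p)\le 2^{2k(p-2)/q+1}.$$
\end{theorem}

Thus $\frac1k\log g^k_q(p)$ lies roughly between $(\log p)/q$ and $2p/q$. Our main result closes this exponential gap, including the constant. Neither bound gives the right order.

\begin{theorem}\label{th:log}
There is an absolute constant $L_0$ with the following property. Let $p$ and $q\ge2$ be integers with $L=(\log p)/q\ge L_0$, and let $k$ be sufficiently large in terms of $p$. Then
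$$\log g^k_q(p)=\left(1+O\left(\frac{\log\log L}{\log L}\right)\right)\frac{k(\log p)^2}{8\lfloor q^2/4\rfloor\log L},$$
where the implied constant is absolute.
\end{theorem}

For $q=1$, the growth rate conjectured in \cite{FGP} is expressed through the diagonal Ramsey number. For $q\ge2$, no unknown Ramsey constant enters the main term.

Since $g^k_q(p)$ is nondecreasing in $p$, Theorems \ref{th:old} and \ref{th:log} also give $\log g^k_q(p)=\Theta(k)$ when $1<L<L_0$. Inverting these estimates, we obtain the following.

\begin{corollary}\label{co:log}
Let $3\le q\le\lceil\log p\rceil$ and $L=(\log p)/(q-1)$, and let $n$ be sufficiently large in terms of $p$. Then $g(n,p,q)=\Theta\big(L^{-2}\log(2L)\log n\big)$, with absolute implied constants. Moreover, as $L\to\infty$,
$$g(n,p,q)=(8+o(1))\left\lfloor\frac{(q-1)^2}{4}\right\rfloor\frac{\log L}{(\log p)^2}\,\log n.$$
\end{corollary}

We next turn to larger $q$. It was proved in \cite{LBW} that $g(n,p,q)$ is linear in $n$ for $q\in\{p-1,p-2\}$ and large $p$, and that it is $O(\sqrt n)$ for $q=\lfloor\sqrt{p-1}\rfloor$. The next two theorems address the range in between. Their implied constants may depend on all parameters except $n$.

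\begin{theorem}\label{th:upper}
Let $j\ge2$ be an integer and let $0<\theta\le\frac12$. If $2\le q\le(1+2\theta)p/2^j-2$, then $g(n,p,q)=O\big(n^{1/(j-\theta)}\big)$.
\end{theorem}

\begin{theorem}\label{th:lower}
Let $j\ge2$ and $\mu\ge2$ be integers, and let $\theta=\frac1{2\mu}$. If $(1+2\theta)p/2^j+3\mu+j\le q\le p-1$, then $g(n,p,q)=\Omega\big(n^{1/(j-\theta)}\big)$.
\end{theorem}

Consequently, for large $p$, the least $q$ with $g(n,p,q)=\Omega\big(n^{1/(j-\frac1{2\mu})}\big)$ is $(1+\frac1\mu)p/2^j+O(\mu+j)$. For instance, the orders $n^{4/7}$ and $n^{6/11}$ are reached at $q=3p/8+O(1)$ and $q=p/3+O(1)$. The case $\theta=\frac12$ of Theorem \ref{th:upper} shows that whole intervals of exponents are crossed within a bounded number of values of $q$.

\begin{corollary}\label{co:jump}
Let $j\ge1$ and $3\le q\le p-1$. Then $g(n,p,q)=O\big(n^{1/(j+1/2)}\big)$ if $q\le p/2^j-2$, whereas $g(n,p,q)=\Omega(n^{1/j})$ if $q\ge p/2^j+j$.
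\end{corollary}

Two earlier ideas are important in our proofs. From \cite{FGP} we take the use of Ramsey colorings, and of Ramsey's theorem, on the parts of a Gallai-partition. From Pach, Solymosi and Tardos \cite{PST} we take the method of bounding the size of a tree by counting the signatures of its regular subtrees; see also \cite{FiSk}. Our signatures record clique sizes and carry suitably chosen weights. The matching construction departs from lexicographic products by letting the pair of colors used inside a part depend on the position of that part.

Section \ref{sec:pre} sets up the notation. Section \ref{sec:log} contains the proof of Theorem \ref{th:log}. Theorem \ref{th:upper} is proved in Section \ref{sec:upper}, and Theorem \ref{th:lower} and Corollary \ref{co:jump} in Section \ref{sec:lower}. In Section \ref{sec:remarks} we describe what remains open.

\section{Preliminaries}\label{sec:pre}

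Consider an edge-coloring $c$ of the complete graph on $V$ with colors from $[k]=\{1,\ldots,k\}$. For $U\subseteq V$, we write $C(U)$ for the set of colors on edges inside $U$. For $Q\subseteq[k]$, let $\omega_Q(U)$ be the largest size of a set $S\subseteq U$ with $C(S)\subseteq Q$, and put $\omega_i=\omega_{\{i\}}$.

\begin{theorem}[\cite{Gal,GySi}]\label{th:Gallai}
Every Gallai-coloring on at least two vertices admits a partition of its vertex set into at least two parts such that any two parts are joined in a single color, and at most two colors occur between the parts.
\end{theorem}

Choose such a {\it Gallai-partition} of $V$ with as few parts as possible, and repeat this inside every part. The result is a {\it decomposition tree}, whose nodes are subsets of $V$ and whose leaves are the single vertices. For an internal node $U$, let $e(U)$ be the set of colors between its children. We record three properties.

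\begin{itemize}
\item[(T1)] If there is no $2$-colored $K_p$, then every node has fewer than $p$ children.
\item[(T2)] If $U$ has at least three children, then $|e(U)|=2$, and $\omega_i(U)>\omega_i(U')$ for every child $U'$ and every $i\in e(U)$.
\item[(T3)] Let the {\it node of an edge} be the smallest node containing both its ends. If a nonempty set $S$ spans $a$ edges that have distinct nodes and use $b$ colors in total, then $|C(S)|\le|S|-1-(a-b)$.
\end{itemize}

For (T1), take one vertex from each child. For (T2), a child joined to all its siblings in one color would give a Gallai-partition with two parts. So each child is joined to a sibling in each of the two colors. For (T3), if $S$ meets $m(U)\ge2$ children of $U$, then its edges with node $U$ use at most $m(U)-1$ colors, and these numbers $m(U)-1$ sum to $|S|-1$. The $a$ given edges account for $a-b$ repetitions in this count.

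We also use two classical bounds on Ramsey numbers.

\begin{theorem}[\cite{Erd,ErSz}]\label{th:Ramsey}
For $m\ge2$, some red-blue coloring of $K_m$ has no monochromatic clique with more than $2\log m$ vertices. If the largest red and blue cliques in a red-blue coloring of $K_m$ have $x$ and $y$ vertices, then $m<\binom{x+y}{y}\le(x+1)^y$.
\end{theorem}

\section{Proof of Theorem \ref{th:log}}\label{sec:log}

Throughout this section, $L$ is large and $r=\lfloor q/2\rfloor$. Note that $r(q-r)=\lfloor q^2/4\rfloor$, and that $(\log p)^2/(r(q-r))=\Theta(L^2)$.

\subsection{The lower bound}

We substitute Ramsey colorings into each other, using almost every color many times along each branch. A clique in colors $i$ and $j$ can use all parts of a Ramsey coloring in these two colors. We limit this gain by allowing $i$ and $j$ to be paired only after one particular sequence of earlier choices. The following lemma supplies the rule.

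\begin{lemma}\label{le:girth}
Let $H$ be a finite nonempty set. For all sufficiently large $k$, there is a graph $F$ on $[k]$ with no cycle of length at most $q$, and a labeling $\chi:E(F)\to H$, such that every set of at least $k/\log k$ vertices spans an edge of every label.
\end{lemma}

\begin{proof}
Take each pair as an edge with probability $\pi=k^{-1+1/(2q)}$ and label it uniformly, all choices being independent. The expected number of cycles of length at most $q$ is $O_q(\sqrt k)$. With $m=\lceil k/(2\log k)\rceil$, the probability that some $m$-set misses some label is at most $|H|2^k\exp\big(-\pi\binom m2/|H|\big)=o(1)$. So there is an outcome with at most $k^{2/3}$ short cycles in which every $m$-set spans all labels. Pick a vertex on each short cycle and delete all edges at the picked vertices.
\end{proof}

Set
$$P=\log p-q-1,\qquad Y=\frac{P}{2(q-r)},\qquad X=\frac{qY}{r},\qquad w=6L,\qquad \Delta=\left\lfloor\frac{Y}{\log w}\right\rfloor.$$
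Then $L/2\le Y\le L$, $2Y\le X\le3Y$ and $rX+(q-2r)Y=P$. For $0\le s<\Delta$, let $A_s=\lfloor2^Xw^{-2s}\rfloor\ge2$. By Theorem \ref{th:Ramsey}, $K_{A_s}$ has a $2$-coloring $R_s$ in which all monochromatic cliques have at most $w$ vertices.

A {\it history} is a sequence $h$ of at most $\Delta$ elements of $[A_0]$, and $|h|$ is its length. Apply Lemma \ref{le:girth} to the set $H$ of histories of length less than $\Delta$. We build a rooted tree in which each node carries a history $h_i$ for every color $i\in[k]$. At the root, all histories are empty.

Suppose that at some node there is an edge $ij\in E(F)$ with $h_i=h_j=\chi(ij)$. Choose one such edge, put $s=\Delta-|h_i|-1$, and give the node $A_s$ children. The $a$th child is obtained by appending $a$ to both $h_i$ and $h_j$. Color the pairs of children according to $R_s$, using colors $i$ and $j$. If there is no such edge, the node is a leaf.

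Our vertex set $V$ is the set of leaves, and we identify each node with the set of leaves below it. Two leaves receive the color of the pair of children at which their branches separate. This is a Gallai-$k$-coloring.

\begin{claim}
We have $\log|V|\ge\big(1-O(1/\log L)\big)\dfrac{k(\log p)^2}{8r(q-r)\log L}$.
\end{claim}

\begin{proof}
At a leaf, each $h\in H$ is the history of fewer than $k/\log k$ colors. So at least $k'=k-|H|k/\log k$ colors have histories of length $\Delta$. Hence the product of the numbers of children along any branch is at least $(\prod_sA_s)^{k'/2}$. The reciprocals of these products sum to $1$ over all branches, so
$$\log|V|\ge\frac{k'}2\sum_{s=0}^{\Delta-1}(X-2s\log w-1)\ge\frac{k'}2\Delta(X-Y).$$
The claim follows, since $Y(X-Y)=P^2/(4r(q-r))$ and $k$ is large.
\end{proof}

\begin{claim}
For every set $Q$ of $q$ colors, we have $\omega_Q(V)<p$.
\end{claim}

\begin{proof}
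Call a matching $M$ in $F[Q]$ {\it alive} at a node $U$ if, for every edge $ij\in M$, the histories $h_i$ and $h_j$ at $U$ are both prefixes of $\chi(ij)$, with equality allowed. Put
$$\psi(U,M)=2^{X|M|}\prod_{i\in Q\setminus V(M)}w^{\Delta-|h_i|}.$$
We show by induction from the leaves that
\begin{equation}\label{eq:alive}
\omega_Q(U)\le\sum_{M\text{ alive at }U}\psi(U,M).
\end{equation}
At a leaf, the empty matching contributes at least $1$. Let $U$ be an internal node with chosen edge $ij$ and $A_s$ children, and let $S\subseteq U$ satisfy $C(S)\subseteq Q$. We bound $|S|$ by adding up (\ref{eq:alive}) over the children that $S$ meets. A matching $M$ that is alive at a child is alive at $U$ and does not contain the edge $ij$. We estimate the total contribution of each such $M$.

If $M$ covers $i$ or $j$, then the label of a covering edge determines the appended symbol. So $M$ is alive at only one child, and it contributes at most $\psi(U,M)$.

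Now suppose that $M$ covers neither $i$ nor $j$. If $i,j\notin Q$, then $S$ meets at most one child. If exactly one of $i,j$ lies in $Q$, then $S$ meets at most $w$ children, and each gives the term $\psi(U,M)/w$. In both cases $M$ contributes at most $\psi(U,M)$. If $i,j\in Q$, then $M+ij$ is alive at $U$, and $M$ contributes at most $\psi(U,M+ij)$ because $A_sw^{2s}\le2^X$. No term on the right of (\ref{eq:alive}) has been used twice, so (\ref{eq:alive}) holds.

Since $F[Q]$ is a forest, it has at most $2^{q-1}$ matchings. Each has at most $r$ edges, and $X\ge2Y$, so $\psi(V,M)\le2^{X|M|+Y(q-2|M|)}\le2^P$. Thus $\omega_Q(V)\le2^{q-1+P}<p$.
\end{proof}

These two claims prove the lower bound.

\subsection{The upper bound}

Fix a Gallai-$k$-coloring on $V$ with no $q$-colored $K_p$, together with a decomposition tree. Call a vertex set {\it binary} if it is a single vertex, or the disjoint union of two binary sets joined in one color. Let $b(U)$ be the largest size of a binary subset of $U$. We first show that binary sets are not much larger than the lower bound in Theorem \ref{th:old}.

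\begin{lemma}\label{le:binary}
We have $b(V)\le k^{O_p(1)}2^{Lk}$.
\end{lemma}

\begin{proof}
For a nonempty set $S$, let $D(S)$ consist of the vectors $(t_1,\ldots,t_k)$ of positive integers with $\prod_{i\in Q}t_i\le\omega_Q(S)$ for all $Q\subseteq[k]$. We claim that $|D(S)|\ge|S|$ whenever $S$ is binary. This is clear for one vertex.

Let $S=S_1\cup S_2$, with color $i$ between the two parts. Fix all coordinates except $t_i$. The values of $t_i$ allowed by $D(S_1)$ and $D(S_2)$ form initial segments $[m_1]$ and $[m_2]$, possibly empty. Then $D(S)$ allows every $t_i\in[m_1+m_2]$. Indeed, $D(S)\supseteq D(S_1)\cup D(S_2)$, and $\omega_Q(S)=\omega_Q(S_1)+\omega_Q(S_2)$ whenever $i\in Q$. Hence $|D(S)|\ge|D(S_1)|+|D(S_2)|$, and the claim follows by induction.

A vector in $D(S)$ has all entries less than $p$, and fewer than $q$ of them exceed $p^{1/q}=2^L$. There are at most $k^{O_p(1)}2^{Lk}$ such vectors.
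\end{proof}

A {\it signature} is a pair $\sigma=(u,B)$ of the following kind. The vector $u=(u_1,\ldots,u_k)$ has integer entries in $[0,\log p]$. The set $B$ consists of disjoint pairs of colors. Each $e\in B$ carries an integer {\it value} $v_e\in[1,\log p]$, and no value is used more than $r$ times. Let $V(B)$ be the union of the pairs in $B$. Let $X(B)$ be the $r$th largest value, counted with multiplicity, or $0$ if $|B|<r$. A node $U$ {\it realizes} $\sigma$ if
\begin{equation}\label{eq:realize}
\log\omega_Q(U)\ge\sum_{i\in Q\setminus V(B)}u_i+\sum_{e\in B,\ e\subseteq Q}v_e\qquad\text{for all }Q\subseteq[k].
\end{equation}
Put $\lambda=\lfloor\log L-2\log\log L\rfloor$ and $\eta=2^{\lambda+1}+1$, and define
$$\varphi_X(t)=\eta t+\frac1\lambda\int_0^t\max\{X/2-v,0\}\,dv.$$
This function is nondecreasing in both $X$ and $t$. The {\it weight} of $\sigma$ at $U$ is
$$W(U,\sigma)=\prod_{i\in[k]}2^{\varphi_{X(B)}(u_i)}\prod_{i\in V(B)}p^{\omega_i(U)}.$$
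Let $W(U)$ be the sum of these weights over all signatures realized by $U$. The signature $(0,\emptyset)$ shows that $W(U)\ge1$. If a child $U'$ of $U$ realizes $\sigma$, then so does $U$, and $W(U',\sigma)\le W(U,\sigma)$. In particular, $W(U')\le W(U)$.

\begin{lemma}\label{le:children}
For every internal node $U$, we have $\sum_{U'}W(U')\le(L^2+4)W(U)$, where $U'$ runs over the children of $U$.
\end{lemma}

\begin{proof}
Fix a signature $\sigma=(u,B)$ realized by $m\ge1$ children, and let $T(\sigma)$ be the sum of its weights at these children. Then $T(\sigma)\le mW(U,\sigma)$, and $m<p$ by (T1).

If $m\le L^2$, then $T(\sigma)\le L^2W(U,\sigma)$. If $m>L^2$ and $e(U)$ meets $V(B)$, then (T2) gives $T(\sigma)\le(m/p)W(U,\sigma)$. Signatures of these two kinds contribute at most $L^2W(U)$ in total.

For the remaining signatures, $m>L^2$ and $e(U)=\{i,j\}$ is disjoint from $V(B)$. We regard the $m$ children as the vertices of a $K_m$ colored with $i$ and $j$. Write $X=X(B)$ and $v=\lfloor\log m\rfloor+u_i+u_j$. In each of the following cases, we charge $T(\sigma)$ to a new signature $\sigma'$ realized by $U$. Its new entries are at most $\log p$ by (\ref{eq:realize}), since there is no $2$-colored $K_p$.

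\medskip\noindent
{\bf Case 1.} $v>X$.

Obtain $\sigma'$ by adding $\{i,j\}$ to $B$ with value $v$. Fewer than $r$ pairs had this value, so this is allowed. If $Q\supseteq\{i,j\}$, then (\ref{eq:realize}) follows by combining cliques from all $m$ children. For other $Q$, the right side of (\ref{eq:realize}) has not increased. So $U$ realizes $\sigma'$, and $W(U,\sigma')\ge pW(U,\sigma)\ge T(\sigma)$. The map $\sigma\mapsto\sigma'$ is injective, so this case contributes at most $W(U)$.

\medskip\noindent
{\bf Case 2.} $v\le X$, and the $K_m$ has a clique on $2^\lambda$ vertices in each of its two colors.

Obtain $\sigma'$ by increasing both $u_i$ and $u_j$ by $\lambda$. If $Q$ contains exactly one of $i,j$, then (\ref{eq:realize}) follows from the corresponding monochromatic clique of children. If $Q$ contains both, it follows from $m>L^2\ge4^\lambda$. The logarithm of the weight increases by at least
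$$(X/2-u_i-\lambda)+(X/2-u_j-\lambda)+2\eta\lambda\ge X-u_i-u_j+1\ge\log m.$$
Thus $T(\sigma)\le W(U,\sigma')$, and this case also contributes at most $W(U)$.

\medskip\noindent
{\bf Case 3.} $v\le X$, and one color, say $j$, has no clique on $2^\lambda$ vertices in the $K_m$.

Let $x\ge2$ be the size of a largest clique of color $i$ in the $K_m$, and let $d=\lfloor\log x\rfloor\ge1$. Theorem \ref{th:Ramsey} gives $\log m\le2^\lambda\log(x+1)\le2^{\lambda+1}d$. Obtain $\sigma'$ by increasing $u_i$ by $d$. Then $U$ realizes $\sigma'$, and the logarithm of the weight increases by at least $\eta d\ge\log m+d$. Thus $T(\sigma)\le2^{-d}W(U,\sigma')$. For each choice of the color and of $d$, the map $\sigma\mapsto\sigma'$ is injective. So this case contributes at most $2\sum_{d\ge1}2^{-d}W(U)=2W(U)$.
\end{proof}

\begin{lemma}\label{le:root}
We have
$$\log W(V)\le k\left(\frac{(\log p)^2}{8r(q-r)\lambda}+\eta L+\log(L+1)\right)+O_p(\log k).$$
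\end{lemma}

\begin{proof}
Suppose that $V$ realizes $(u,B)$, and put $X=X(B)$. Call a color $i$ {\it exceptional} if $i\in V(B)$ or $u_i>L$. We have $|B|\le r\log p$, and (\ref{eq:realize}) shows that fewer than $q$ colors outside $V(B)$ are exceptional. So there are $O_p(1)$ exceptional colors, and they contribute a factor $O_p(1)$ to the weight. It also follows that $V$ realizes at most $k^{O_p(1)}(L+1)^k$ signatures.

Let $i$ be any other color and put $v=\min\{u_i,X/2\}$. Then $\varphi_X(u_i)\le\eta L+v(X-v)/(2\lambda)$. If $X>0$, apply (\ref{eq:realize}) to the union of the $r$ pairs of largest value, together with $i$ if $q$ is odd. This gives $rX+(q-2r)v\le\log p$, and therefore
$$v(X-v)\le\frac{v(\log p-(q-r)v)}{r}\le\frac{(\log p)^2}{4r(q-r)}.$$
The final bound also holds if $X=0$. The lemma follows.
\end{proof}

We can now finish the proof. Let $\gamma=\lceil\log(L^2+5)\rceil$. We show by induction that $|U|\le W(U)b(U)^\gamma$ for every node $U$. This holds at the leaves. For an internal node, order the children $U_1,U_2,\ldots$ so that the numbers $b_a=b(U_a)$ are nonincreasing. Since $U_1$ and $U_2$ are joined in one color, $b(U)\ge b_1+b_2$. By Lemma \ref{le:children},
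$$|U|\le\sum_aW(U_a)b_a^\gamma\le W(U)\big(b_1^\gamma+(2^\gamma-1)b_2^\gamma\big)\le W(U)(b_1+b_2)^\gamma\le W(U)b(U)^\gamma.$$
Take $U=V$ and use Lemmas \ref{le:binary} and \ref{le:root}. As $\eta=O(L/\log^2L)$ and $\gamma=O(\log L)$, we get
$$\log|V|\le\frac{k(\log p)^2}{8r(q-r)\lambda}+O\left(\frac{kL^2}{\log^2L}\right)+O_p(\log k).$$
Since $\lambda=\log L-O(\log\log L)$, this proves Theorem \ref{th:log}. \qed

\section{Proof of Theorem \ref{th:upper}}\label{sec:upper}

Let $K$ be a large integer, and put $k=2^K$, $D=j-\theta$ and $N=\lfloor DK\rfloor$. It suffices to find a Gallai-$2k$-coloring on $\{0,1\}^N$ with at least $q$ colors on every $K_p$.

We first color the binary strings of length less than $N$. Call a string {\it short} if its length is less than $K$, and {\it long} otherwise. The $k-1$ short strings get distinct colors. The long strings get independent uniform colors from a second palette of size $k$. Each edge then receives the color of the longest common prefix of its ends. Two edges of every triangle have the same longest common prefix, so this is a Gallai-coloring.

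For a set $S$ of strings with a common prefix $z$, let ${\rm len}_z(S)$ be $1/K$ times the number of strings that are longer than $z$ and are prefixes of members of $S$. We omit $z$ when it is empty.

\begin{claim}\label{cl:random}
For large $K$, the colors can be chosen so that every set $S$ of at most $p$ long strings has at least $|S|-{\rm len}(S)-1$ colors.
\end{claim}

\begin{proof}
There are at most $N^{O_p(1)}2^m$ such sets with ${\rm len}(S)=m/K$. To see this, list the strings one by one. For each, specify its length, the place where it leaves the tree of earlier prefixes, and its new bits. A given set fails with probability $O_p(k^{-m/K-1})=O_p(2^{-m}/k)$. Summing over $m\le pN$ gives $N^{O_p(1)}/k=o(1)$.
\end{proof}

Fix such a choice. For a nonempty vertex set $Z$, let ${\rm Br}(Z)$ be the set of longest common prefixes of pairs of distinct members of $Z$. If $z$ is a common prefix of $Z$, define
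$${\rm ex}(z,Z)=\max_{S\subseteq{\rm Br}(Z)}\big(|S|-{\rm len}_z(S)\big)\ge0.$$

\begin{claim}\label{cl:excess}
If $z$ has length $K$, then $\max\{1,{\rm ex}(z,Z)\}\ge(1+2\theta)|Z|/2^j$.
\end{claim}

\begin{proof}
For a common prefix $z$ of any length $|z|\ge K$, put $F(z,Z)={\rm ex}(z,Z)+2-|z|/K$. Thus $F={\rm ex}+1$ when $|z|=K$, and always $F\ge2-D$.

Suppose that $|Z|\ge2$. Let $z'$ be the longest common prefix of $Z$, and split $Z$ into $Z_1$ and $Z_2$ according to the next bit. Combining optimal sets for the two parts with the string $z'$ gives
$${\rm ex}(z,Z)\ge1-\frac{|z'|-|z|}{K}+{\rm ex}(z',Z_1)+{\rm ex}(z',Z_2).$$
Writing $F=F(z,Z)$ and $F_a=F(z',Z_a)$, we deduce that
\begin{equation}\label{eq:F}
F\ge\max\{F_1,F_2\}+1\qquad\text{and}\qquad F\ge F_1+F_2.
\end{equation}
By induction, the first inequality gives $F\ge\lceil\log|Z|\rceil+2-j+\theta$. Let $m=\lceil|Z|/2^{j-2}\rceil$. Then $F\ge1+\theta$ if $m\ge2$, and $F\ge2+\theta$ if $m\ge3$.

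Next we show by induction on $|Z|$ that $F\ge m(1+\theta)/2$ whenever $m\ge2$. Define $m_1\ge m_2$ for the two parts in the same way, so that $m\le m_1+m_2$. If $m_1=1$, then $m=2$, which was just treated. If $m_1\ge2$ and $m_2=1$, use the first inequality in (\ref{eq:F}). If $m_2\ge2$, use the second.

Finally, let $|z|=K$. It suffices to show that $\max\{1,F-1\}\ge(1+2\theta)m/4$. For $m\le2$, the right side is at most $1$. For $m=3$, it is at most $1+\theta\le F-1$. For $m\ge4$, it is at most $m(1+\theta)/2-1\le F-1$.
\end{proof}

Now take any $p$ vertices, and partition them into classes $Z_1,\ldots,Z_s$ according to their prefixes $z_1,\ldots,z_s$ of length $K$. The edges between the classes use $s-1$ colors from the first palette. Write $x_a={\rm ex}(z_a,Z_a)$. For each $a$ with $x_a>1$, choose a set attaining $x_a$, and let $S$ be the union of these sets. Each prefix $z_a$ adds at most $1$ to ${\rm len}(S)$, so $|S|-{\rm len}(S)\ge\sum_a\max\{x_a-1,0\}$. By Claims \ref{cl:random} and \ref{cl:excess}, the number of colors on our $K_p$ is at least
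$$(s-1)+\sum_{a=1}^s\max\{x_a-1,0\}-1=\sum_{a=1}^s\max\{1,x_a\}-2\ge\frac{(1+2\theta)p}{2^j}-2\ge q.$$
This proves Theorem \ref{th:upper}. \qed

\section{Proofs of Theorem \ref{th:lower} and Corollary \ref{co:jump}}\label{sec:lower}

We begin with a way of doubling a vertex set while controlling the new colors.

\begin{lemma}\label{le:double}
Consider a Gallai-$k$-coloring on a set $V$ of $n\ge2$ vertices with no $2$-colored $K_p$. There are a set $V'\subseteq V$ with $|V'|\ge n/(6p)$ and a map $f:V'\to[k]$ such that every $S\subseteq V'$ lies in a set of $2|S|$ vertices using only colors from $C(S)\cup f(S)$.
\end{lemma}

\begin{proof}
We find at least $n/(6p)$ disjoint pairs $(x,x')$ such that
\begin{equation}\label{eq:pair}
c(x'v)\in\{c(xx'),c(xv)\}\quad\text{for every vertex $v$ of another pair.}
\end{equation}
We then let $V'$ consist of the vertices $x$, put $f(x)=c(xx')$, and extend $S$ by the partners of its members. Applying (\ref{eq:pair}) at most twice to each new edge gives the conclusion.

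By (T1), a decomposition tree has $I\ge n/p$ internal nodes. Let $b$ be the number of those whose children are all leaves. If $b\ge I/6$, take two children of each such node as a pair. Then $c(x'v)=c(xv)$ in (\ref{eq:pair}).

Suppose that $b<I/6$. At least $I-2b$ nodes have exactly one internal child, and they form at most $2b$ downward paths. Among them we can therefore choose at least $(I-4b)/2\ge I/6$ disjoint pairs $(U,U^-)$, where $U^-$ is a child of $U$. Let $x'$ be a leaf child of $U$, and let $x$ be a leaf child of $U^-$. A vertex $v$ of another pair lies either in $U^-$, where $c(x'v)=c(xx')$, or outside $U$, where $c(x'v)=c(xv)$.
\end{proof}

Restricting to the most frequent value of $f$ and iterating, we obtain the following.

\begin{lemma}\label{le:iterate}
Under the same assumptions, if $n\ge(6pk)^t$, then there is a set $V_t$ with $|V_t|\ge n/(6pk)^t$ such that every $S\subseteq V_t$ lies in a set of $2^t|S|$ vertices with at most $|C(S)|+t$ colors.
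\end{lemma}

\begin{proof}[Proof of Corollary \ref{co:jump}]
The upper bound is Theorem \ref{th:upper} with $j+1$ in place of $j$ and $\theta=\frac12$. For the lower bound, suppose that $n\ge p(6pk)^j$ and that a Gallai-$k$-coloring of $K_n$ has no $2$-colored $K_p$. Apply Lemma \ref{le:iterate} with $t=j$ to any $\lceil p/2^j\rceil$ vertices of $V_j$. By (T3), we obtain a $K_p$ with at most $\lceil p/2^j\rceil-1+j<q$ colors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Suppose that a Gallai-$k$-coloring of $K_n$ has at least $q$ colors on every $K_p$. Let $A$ be a large constant depending on $p$ and $\mu$, and set
$$M=\left\lceil\frac{p}{2^j\mu}\right\rceil,\qquad \ell=\lceil Ak^{1-\theta}\rceil,\qquad R=16(\mu p+1)k.$$
We derive a contradiction from $n\ge(6p)^{j-1}k^{j-2}R\ell$. This shows that $n=O(k^{j-\theta})$, as required.

Apply Lemma \ref{le:iterate} with $t=j-2$, and then Lemma \ref{le:double}. We obtain a set $V^*$ of $R\ell$ vertices and a map $f:V^*\to[k]$ such that every $S\subseteq V^*$ lies in a set of $2^{j-1}|S|$ vertices with at most $|C(S)|+|f(S)|+j-2$ colors.

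Take a decomposition tree of $V^*$, and order $V^*$ so that every node is an interval. Cut $V^*$ into $R$ {\it blocks} of $\ell$ consecutive vertices. The {\it type} of an edge $xy$ is the set $\{f(x),f(y)\}$, and its {\it span} is the closed interval between $x$ and $y$.

\begin{claim}\label{cl:family}
For some $\delta\in\{1,2\}$, there is a set $E$ of at least $R\ell^\delta/16$ edges, each inside a block, with the following properties: each block contains at most $\ell^\delta$ of them, at most $k^\delta$ types occur, and edges of the same type have disjoint spans.
\end{claim}

\begin{proof}
Among the vertices of a block with a given value of $f$, pair the first with the second, the third with the fourth, and so on. If at least half of $V^*$ gets paired, these pairs satisfy the claim with $\delta=1$. Otherwise, let $E$ consist of all edges between unpaired vertices of the same block. Each type occurs at most once in each block, and $|E|\ge R\binom{\ell/2}{2}\ge R\ell^2/16$ by convexity. So we can take $\delta=2$.
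\end{proof}

Say that two edges of $E$ {\it conflict} if they share a vertex or have the same node. The span of an edge with node $U$ crosses a boundary between consecutive children of $U$, and there are fewer than $p$ such boundaries. Hence an edge conflicts with at most $p+2$ edges of any one type. Also, the edges conflicting with it lie in at most $p$ blocks, so there are at most $p\ell^\delta$ of them.

\begin{claim}\label{cl:edges}
There are $\mu M$ pairwise non-conflicting edges in $E$ with at most $M$ colors and at most $\mu$ types.
\end{claim}

\begin{proof}
If some $\mu M(p+2)$ edges have the same color and the same type, we can choose greedily among them. So assume that this does not happen.

We count as in the K\H{o}v\'{a}ri-S\'{o}s-Tur\'{a}n argument \cite{KST}. A {\it group} is a sequence of $\mu$ pairwise non-conflicting edges of $E$ with the same color. Let $E_i$ be the set of edges of color $i$ in $E$. By convexity, the number of groups is at least
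$$\sum_{i=1}^k\max\{|E_i|-\mu p\ell^\delta,0\}^\mu\ge k\ell^{\delta\mu}.$$
Thus at least $k(\ell/k)^{\delta\mu}\ge A$ groups have the same sequence of types; here we use $2\mu\theta=1$. Each color accounts for at most $(\mu M(p+2))^\mu$ of these groups. As $A$ is large, we can select $M\mu^2(p+2)$ of them with distinct colors.

In the selected groups, the edges in any fixed position are distinct and have the same type. So each selected group has a conflict with at most $\mu^2(p+2)$ selected groups, including itself. We can therefore choose $M$ groups with no conflicts between them.
\end{proof}

Let $S$ be the set of the $2\mu M$ ends of the edges in Claim \ref{cl:edges}. Then $|f(S)|\le2\mu$, and (T3) gives $|C(S)|\le(\mu+1)M-1$. Hence $S$ lies in a set of $2^j\mu M\ge p$ vertices whose number of colors is at most
$$(\mu+1)M+2\mu+j-3<\left(1+\frac1\mu\right)\frac p{2^j}+3\mu+j\le q.$$
This contradiction proves the theorem.
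\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Corollary \ref{co:log} covers every $q\ge3$ for which $g(n,p,q)$ is logarithmic in $n$. Indeed, Lemma \ref{le:iterate} with $t=\lceil\log p\rceil$ and $|S|=1$ shows that the growth is polynomial once $q>\lceil\log p\rceil$. Fox, Pach and Suk \cite{FPS} found the same threshold for semi-algebraic colorings. When $(\log p)/q$ is bounded, we obtain the leading coefficient only up to a constant factor.

In the polynomial range, our two bounds meet at the ratios $q/p=(1+\frac1\mu)2^{-j}$ with $\mu\ge2$. For any other fixed ratio that is not a power of $2$, they determine the reciprocal of the exponent only to within $\frac14+o(1)$ as $p\to\infty$. We have not been able to remove this gap. We expect the construction of Section \ref{sec:upper} to be asymptotically best possible throughout.

\begin{conjecture}
Let $j\ge2$ be an integer, let $2^{-j}<x<2^{1-j}$ and $\varepsilon>0$, and put $\alpha=1/(j+\frac12-2^{j-1}x)$. If $p$ is sufficiently large, then $n^{\alpha-\varepsilon}\le g(n,p,\lfloor xp\rfloor)\le n^{\alpha+\varepsilon}$ for all sufficiently large $n$.
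\end{conjecture}

The upper bound in this conjecture follows from Theorem \ref{th:upper}. Another open problem is to describe $g^k_q(p)$ when $k$ and $p$ grow together, between the regime of Theorem \ref{th:log} and that of \cite{FGP}.

\end{document}
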